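# A short proof of the stability of multiplicities under $\mathfrak m$-adic perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox-Steib proved that, when the first Koszul homology has small dimension, small perturbations of the equations of a local ring preserve the Hilbert–Samuel multiplicity and, under further hypotheses, change the Hilbert–Kunz multiplicity continuously. We give a short proof of both statements. The first follows from one chain of inequalities between Euler characteristics. The second follows from the first, because two upper semicontinuous functions with constant sum are continuous. The proof removes the equicharacteristic hypothesis from the first statement and the equidimensionality hypothesis from the second. We also show that the Koszul hypothesis is necessary.

## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a Noetherian local ring and $f=f_1,\dots,f_c$ is a sequence in $\mathfrak m$. We put $I=(f)$ and assume $a:=\dim R/I\ge1$. Modules are finitely generated, $\ell$ is length, and $H_i$ is Koszul homology.

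For a sequence $g=g_1,\dots,g_c$, put $S_g=R/(g)$. A statement holds *for $g$ near $f$* if there is a $T$ such that it holds whenever all $g_i-f_i$ lie in $\mathfrak m^T$. Limits as $g\to f$ refer to this topology. For an $\mathfrak m$-primary ideal $J$ and a module $N$ of dimension at most $a$, put
$$e_a(J;N)=\lim_{t\to\infty}\frac{a!}{t^a}\,\ell(N/J^tN).$$

**Theorem 1.** *Let $M$ be an $R$-module with $\dim H_1(f;M)<a$, and let $J$ be $\mathfrak m$-primary. Then, for $g$ near $f$,*
$$e_a(J;M/gM)=e_a(J;M/fM).$$
*If $\dim M/fM=a$, for instance if $M=R$, then also $\dim S_g=a$ for $g$ near $f$.*

**Theorem 2.** *Let $R$ be $F$-finite of characteristic $p>0$. Suppose that $\dim H_1(f;R)<a$ and that the nilradical of $\widehat R/I\widehat R$ has dimension less than $a$. Then, for every $\mathfrak m$-primary ideal $J$,*
$$\lim_{g\to f}e_{HK}(JS_g)=e_{HK}(JS_f).$$

### Previous results

Srinivas and Trivedi [ST] proved that the Hilbert function is stable under small perturbations of parameters in a generalized Cohen–Macaulay ring. Ma, Quy and Smirnov [MQS] extended this to filter regular sequences. Explicit bounds were given by Quy and N. V. Trung [QT] and, recently, by Tan and V. D. Trung [TT]. These stability theorems for the Hilbert function have a stronger conclusion than Theorem 1, but their hypotheses force $H_1(f;R)$ to have finite length.

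Polstra and Smirnov [PS] proved continuity of the Hilbert–Kunz multiplicity when $R$ is $F$-finite and Cohen–Macaulay, $f$ is part of a system of parameters, and $\widehat R/I\widehat R$ is reduced. See also De Stefani and Smirnov [DS].

The most general previous result I know is the main theorem of Cox-Steib [CS, Theorem A]. Its part (A.1) is Theorem 1 for equicharacteristic $R$ and $J\supseteq I$. Its part (A.2) is Theorem 2 for equidimensional $\widehat R/I\widehat R$. I know of no other proof in that generality.

The proof of (A.1) in [CS] fixes a Noether normalization and uses an iterated Artin–Rees argument to show that free submodules stay free under perturbation. The proof of (A.2) builds on this and follows [PS]. It uses the Cohen–Gabber theorem and perturbation estimates for traces and discriminants to control maps in both directions between the Frobenius pushforward and a free module.

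### What is new

The proofs below use none of these constructions and no result from the papers above. They rest on Nakayama's lemma, textbook multiplicity theory, and the classical formula for the rank of Frobenius. There are two ideas.

1. A Koszul Euler characteristic bounds the perturbed multiplicity from below, and one finite colength bounds it from above. The two bounds differ by less than $1$.
2. For parameters $x$ in $J$, a single map from a free module to the Frobenius pushforward shows that both $e_{HK}(JS_g)$ and $e(xS_g)-e_{HK}(JS_g)$ are upper semicontinuous. Their sum is constant by Theorem 1. A map *from* a free module is easy to perturb, since it is just a list of elements. The reverse map, for which discriminants were used, is never needed.

The theorems are also more general than those of [CS]. Theorem 2 answers the equidimensionality half of a question in [CS, §5.2]; we retain generic reducedness. Section 5, which is not needed for the two theorems, answers another question there by proving the converse of Theorem 1.

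### Two conventions

*Generators.* In [CS], one $T$ works for all minimal generating sequences of $I$. This is automatic. If $f$ and $f'$ are two such sequences, then $f'=fV$ with $V\in GL_c(R)$, and $(f'+\epsilon)=(f+\epsilon V^{-1})$.

*Normalization.* The proof in [CS] identifies both multiplicities in (A.1) with ranks over a power series ring in $a$ variables, that is, with $e_a$. This is the usual multiplicity over $S_g$ whenever $\dim S_g=a$. By Theorem 1, the dimension can drop only in the degenerate case $\dim M/fM<a$, and there (A.1) must be read with $e_a$. For example, take
$$R=k[[u,v,w]]/(uv,uw),\qquad M=R/(u,v),\qquad f=u,\qquad g=u+v^n.$$
Then $a=2$, $\dim S_g=1$, and $M/fM=M/gM=H_1(f;M)=M$. Here $e_2(\mathfrak m;M)=0$ but $e_1(\mathfrak m;M)=1$.

## 2. Standard facts

Let $x=x_1,\dots,x_n$ be a sequence in $\mathfrak m$, and let $N$ be a module with $\ell(N/xN)<\infty$. Write $x^{[t]}=x_1^t,\dots,x_n^t$ and
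$$\chi(x;N)=\sum_i(-1)^i\ell(H_i(x;N)).$$
The formulas of Serre and Lech ([BH, Theorem 4.7.6], [M, Theorem 14.12]) state that
$$\chi(x;N)=\lim_{t\to\infty}\frac{n!\,\ell(N/(x)^tN)}{t^n}=\lim_{t\to\infty}\frac{\ell(N/x^{[t]}N)}{t^n}.\tag{1}$$
Thus $\chi(x;N)$ is a nonnegative integer that depends only on $N$, $n$ and the ideal $(x)$. It vanishes exactly when $\dim N<n$.

Filtering by the $t^n$ monomials in $x$ with all exponents less than $t$ gives
$$\ell(N/x^{[t]}N)\le t^n\,\ell(N/xN).\tag{2}$$
Applying this to the sequence $x^{[t]}$ and using (1), we get
$$\chi(x;N)\le t^{-n}\,\ell(N/x^{[t]}N)\qquad\text{for all }t\ge1.\tag{3}$$

If $x$ is the concatenation of sequences $y$ and $z$, the spectral sequence of the double Koszul complex $K(z)\otimes K(y;N)$ gives
$$\chi(y,z;N)=\sum_i(-1)^i\chi\bigl(z;H_i(y;N)\bigr).\tag{4}$$
When $y$ is one element, the right side is $\chi(z;N/yN)-\chi(z;0:_Ny)$. Removing one element at a time therefore gives, for any sequence $y$,
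$$\chi(y,z;N)\le\chi(z;N/yN).\tag{5}$$

Over a local ring, the vanishing of $H_1$ implies the vanishing of all higher Koszul homology [BH, Corollary 1.6.19]. Localizing, we get
$$\operatorname{Supp}H_i(f;M)\subseteq\operatorname{Supp}H_1(f;M)\qquad(i\ge1).\tag{6}$$

Finally, we use the following observation, which appears in [ST].

**Lemma 3.** *If $K$ is an ideal and $I+K$ has finite colength, then $(g)+K=I+K$ for $g$ near $f$.*

*Proof.* Choose $T$ with $\mathfrak m^T\subseteq\mathfrak m(I+K)$. If $g\equiv f \bmod\mathfrak m^T$, then
$$(g)+K\subseteq I+K\subseteq(g)+K+\mathfrak m(I+K).$$
Apply Nakayama's lemma. ∎

Taking $K$ generated by a system of parameters of $R/I$ shows that $\dim S_g\le a$ for $g$ near $f$. In particular, the multiplicities in Theorem 1 are defined.

## 3. Proof of Theorem 1

The flat extension $R\to R[X]_{\mathfrak mR[X]}$ preserves lengths and dimensions and commutes with Koszul homology. So we may assume that $k$ is infinite.

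Choose $x=x_1,\dots,x_a$ in $J$ generating a reduction of $JS_f$ [M, Theorem 14.14]. This means that $J^{n+1}\subseteq I+(x)J^n$ for some $n$. By Lemma 3, $J^{n+1}\subseteq(g)+(x)J^n$ for $g$ near $f$, so $x$ also generates a reduction of $JS_g$. Passing to a reduction preserves multiplicity [M, Theorem 14.13], and hence
$$e_a(J;M/gM)=\chi(x;M/gM)\qquad\text{for $g$ near $f$.}\tag{7}$$

Put $e=\chi(x;M/fM)$. By (6), $\dim H_i(f;M)<a$ for all $i\ge1$, so (4) gives $e=\chi(f,x;M)$. By (1), we can fix $t$ with
$$t^{-a}\,\ell\bigl(M/(f,x^{[t]})M\bigr)<e+1.$$
For $g$ near $f$, Lemma 3 gives the equalities of ideals $(g,x)=(f,x)$ and $(g,x^{[t]})=(f,x^{[t]})$. Therefore
$$e=\chi(f,x;M)\overset{(1)}{=}\chi(g,x;M)\overset{(5)}{\le}\chi(x;M/gM)\overset{(3)}{\le}\frac{\ell\bigl(M/(g,x^{[t]})M\bigr)}{t^a}<e+1.$$
Both $e$ and $\chi(x;M/gM)$ are integers, so they are equal. With (7), this proves the first assertion.

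If $\dim M/fM=a$, then $e>0$. Hence $\dim M/gM=a$, and so $\dim S_g=a$. ∎

## 4. Proof of Theorem 2

In this section $R$ is $F$-finite of characteristic $p$, and $q$ runs over the powers of $p$. We write $F_*N$ for $N$ with scalars restricted along Frobenius. The functor $F_*$ is exact and multiplies lengths by $[k:k^p]$, and $K\,F_*N=F_*(K^{[p]}N)$ for every ideal $K$. When $\dim S_g=a$, by definition
$$e_{HK}(JS_g)=\lim_{q\to\infty}q^{-a}\,\ell(S_g/J^{[q]}S_g).$$

**Lemma 4.** *Let $S$ be a ring and $S^r\to E$ a map of $S$-modules with cokernel $C$. Let $K\subseteq L$ be ideals of $S$, with $L$ generated by $\mu$ elements. Then*
$$\ell(LE/KE)\le r\,\ell(L/K)+\mu\,\ell(C/KC).$$

*Proof.* Let $U$ be the image of the map, and write $L=(z_1,\dots,z_\mu)$. The submodule $(LU+KE)/KE$ of $LE/KE$ is an image of $(L/K)^r$. The quotient $LE/(LU+KE)$ is an image of $(E/(U+KE))^\mu=(C/KC)^\mu$, by the map $(v_i)\mapsto\sum z_iv_i$. ∎

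The next proposition adapts the standard one-sided estimate in the existence proof for $e_{HK}$, which goes back to Monsky [Mo]. I follow the form given by Polstra and Tucker [PT, §3]. The point is that the estimate survives perturbation and applies to pairs of ideals. It does not need the Koszul hypothesis.

**Proposition 5.** *Suppose that $R$ is complete and that $(R/I)_P$ is a field for every prime $P\supseteq I$ with $\dim R/P=a$. Let $K\subseteq L$ be ideals with $I+K$ $\mathfrak m$-primary, where $L=R$ is allowed. Put*
$$h_q(g)=q^{-a}\,\ell\bigl(L^{[q]}S_g/K^{[q]}S_g\bigr).$$
*Then $h(g)=\lim_{q\to\infty}h_q(g)$ exists for $g$ near $f$, and $\limsup_{g\to f}h(g)\le h(f)$.*

*Proof.* **Step 1: the map.** Put $r=p^a[k:k^p]$. For each $P$ as in the statement, the fraction field $k(P)$ of $R/P$ satisfies Kunz's formula $[k(P):k(P)^p]=r$. Indeed, $R/P$ is finite over $k[[t_1,\dots,t_a]]$ by Cohen's structure theorem, and the degree of a field over its $p$-th powers is unchanged by a finite extension.

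Inverting the elements outside the union of these primes turns $S_f$ into $\prod_Pk(P)$. It therefore turns $F_*S_f$ into a free module of rank $r$. Choose $u_1,\dots,u_r\in F_*R$ whose images form a basis of this free module, and put $U=\sum Ru_i$. For every $g$, the same elements define a map $S_g^r\to F_*S_g$, with cokernel
$$C_g=F_*R/\bigl(U+F_*(gR)\bigr).$$
By construction, $\dim C_f<a$.

**Step 2: the cokernel stays small.** Since $I$ kills $C_f$ and $I+K$ is $\mathfrak m$-primary, there is a sequence $y=y_1,\dots,y_{a-1}$ in $K$ with $b:=\ell(C_f/yC_f)<\infty$. Put
$$N_g=U+(y)F_*R+F_*(gR),\qquad\text{so that}\qquad C_g/yC_g=F_*R/N_g.$$
The submodule $\mathfrak mN_f$ has finite colength in $F_*R$, so it contains $F_*(\mathfrak m^T)$ for some $T$. If $g\equiv f\bmod\mathfrak m^T$, then $N_g\subseteq N_f\subseteq N_g+\mathfrak mN_f$. Hence $N_g=N_f$ by Nakayama's lemma. For these $g$ and all $q$, (2) now gives
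$$\ell(C_g/K^{[q]}C_g)\le\ell(C_g/y^{[q]}C_g)\le b\,q^{a-1}.\tag{8}$$
Enlarge $T$ so that also $(g)+K=I+K$. Then all $h_q(g)$ are finite.

**Step 3: the estimate.** Let $L$ be generated by $\mu$ elements; then so is every $L^{[q]}$. Apply Lemma 4 to the map $S_g^r\to F_*S_g$ and the ideals $K^{[q]}S_g\subseteq L^{[q]}S_g$. With (8), this gives
$$[k:k^p]\,(pq)^a\,h_{pq}(g)\le r\,q^a\,h_q(g)+\mu b\,q^{a-1}.$$
That is, $h_{pq}(g)\le h_q(g)+B/q$, where $B=\mu b/r$ is independent of $g$ and $q$. Since $p\ge2$, the nonnegative sequence $h_q(g)+2B/q$ is nonincreasing in $q$. So $h(g)$ exists, and
$$h(g)\le h_q(g)+2B/q$$
for all $q$ and all $g\equiv f\bmod\mathfrak m^T$.

For fixed $q$, Lemma 3 applied to $K^{[q]}$ and $L^{[q]}$ gives $h_q(g)=h_q(f)$ for $g$ near $f$. Thus $\limsup_{g\to f}h(g)\le h_q(f)+2B/q$. Let $q\to\infty$. ∎

*Proof of Theorem 2.* Completion preserves the hypotheses and the multiplicities, so assume that $R$ is complete. The condition on the nilradical then says that $(R/I)_P$ is a field for every prime $P\supseteq I$ with $\dim R/P=a$. So Proposition 5 applies.

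Choose $x=x_1,\dots,x_a$ in $J$ forming a system of parameters of $S_f$. For $g$ near $f$ we have $(f,x)=(g,x)$. Apply Theorem 1 to $M=R$ and this $\mathfrak m$-primary ideal. Together with (1), it shows that for $g$ near $f$ we have $\dim S_g=a$, and that
$$e:=\lim_{q\to\infty}q^{-a}\,\ell(S_g/x^{[q]}S_g)$$
does not depend on $g$.

For the pair $J\subseteq R$, the function $h(g)$ of Proposition 5 is $e_{HK}(JS_g)$. Hence
$$\limsup_{g\to f}e_{HK}(JS_g)\le e_{HK}(JS_f).$$
For the pair $(x)\subseteq J$, the function $h(g)$ is $e-e_{HK}(JS_g)$. Hence
$$\liminf_{g\to f}e_{HK}(JS_g)\ge e_{HK}(JS_f).\qquad∎$$

Differences of the form $e(x)-e_{HK}(J)$ are familiar from the $F$-rational signature of Hochster and Yao. In [DS], their continuity is deduced from that of $e_{HK}$. The proof above runs in the opposite direction.

## 5. Complement: the Koszul hypothesis is necessary

Since $I$ kills $H_1(f;M)$, the hypothesis of Theorem 1 fails exactly when $\dim H_1(f;M)=a$.

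**Proposition 6.** *Suppose that $\dim H_1(f;M)=a$, and let $J$ be $\mathfrak m$-primary. For every $T$ there is a sequence $g\equiv f\bmod\mathfrak m^T$ with $e_a(J;M/gM)<e_a(J;M/fM)$.*

*Proof.* We may take $T$ as large as we like. The coset form of prime avoidance [K, Theorem 124] says that if an ideal $(z)+\mathfrak a$ lies in none of finitely many primes, then some element of $z+\mathfrak a$ avoids them all. So we can successively choose $g_i\in f_i+\mathfrak m^T$ outside the nonmaximal associated primes of $M/(g_1,\dots,g_{i-1})M$. Then $g$ is $M_P$-regular at every nonmaximal $P\in\operatorname{Supp}M/gM$. Hence $H_i(g;M)$ has finite length for $i\ge1$.

Now extend the residue field and choose $x$ as in Section 3. This choice does not depend on $T$ or $g$, and (7) did not use the Koszul hypothesis. For large $T$, (7) holds and $(g,x)=(f,x)$. Since $a\ge1$, (4) gives
$$\chi(x;M/gM)=\chi(g,x;M)=\chi(f,x;M).$$

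Let $P$ run over the primes containing $I$ with $\dim R/P=a$. For an $R/I$-module $N$, the associativity formula [M, Theorem 14.7] reads $\chi(x;N)=\sum_P\ell(N_P)\,\chi(x;R/P)$. Together with (4), it gives
$$\chi(x;M/fM)-\chi(f,x;M)=\sum_P\chi_1(f;M_P)\,\chi(x;R/P),$$
where $\chi_1(f;M_P)=\sum_{i\ge1}(-1)^{i-1}\ell(H_i(f;M_P))$.

By a theorem of Serre, $\chi_1(f;M_P)\ge0$, with equality only if $H_1(f;M_P)=0$. This is [BH, Theorem 4.7.10] when $\dim M_P=c$. When $\dim M_P<c$ it is immediate, since then $\chi_1(f;M_P)=\ell(M_P/fM_P)$ by (1). By hypothesis $H_1(f;M_P)\ne0$ for some $P$, so the sum is positive. ∎

The Koszul hypothesis cannot be omitted from Theorem 2 either, if the dimension is to be preserved. Take $M=R$ and $J=(f,x)$, with $x$ a system of parameters of $S_f$. If $\dim H_1(f;R)=a$, then Proposition 6 and (1) give arbitrarily small perturbations that either lower the dimension or lower $e_{HK}(JS_g)$ by at least $1$.
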